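\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{High-SNR Capacity of the Fading Relay Channel\\ via Posterior Replicas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multi-antenna primitive relay channel with i.i.d.\ Gaussian fading
when each receiver knows only its own channel matrix. For all antenna numbers and
all relay rates, we determine the capacity to within $O(\ln\ln P)$, where $P$ is
the transmit power. With equally many antennas at the relay and the destination,
$m$ extra degrees of freedom cost exactly $m+m^2$ degrees of freedom on the relay
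link, so the cutset bound is loose by order $\ln P$. The converse holds for
arbitrary codebooks known to the relay. A code built from a Besicovitch set shows
that the $\ln\ln P$ term cannot be removed. For block fading with two transmit
antennas and single-antenna receivers, Kakeya maximal inequalities give the
critical relay rate, in degrees of freedom, for every coherence time, and the
whole tradeoff for coherence time two.
\end{abstract}

\section{Introduction}
In the primitive relay channel, a source transmits $X$, a relay and a destination
observe $Z$ and $Y$, and the relay can pass $C_0$ nats per channel use to the
destination over a noiseless link \cite{cover,kim}. The basic problem is to find
the capacity as a function of $C_0$. Cover \cite{cover} singled out the case of
conditionally independent outputs, and asked for the smallest $C_0$ that is as
good as an unlimited link.

According to the cutset bound \cite{ce}, each nat on the link might add one nat
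of capacity, until the capacity of the channel from $X$ to $(Y,Z)$ is reached.
This was shown to be too optimistic by concentration of measure \cite{zhang,wo},
by spherical rearrangement \cite{wbo}, and by reverse hypercontractivity, in the
work of Liu and \"Ozg\"ur \cite{lo} that is our starting point. These converses
quantify one effect. A relay that cannot decode must spend part of its link on
randomness that has nothing to do with the message, and the amount wasted is the
conditional entropy of the relay message given the codeword. El Gamal, Gohari and
Nair \cite{egn} turned this into a single-letter bound, and Cover's question was
answered for Gaussian channels in \cite{wbo} and for broad classes of discrete
channels in \cite{egn,liu}. For the Gaussian channel, however, these bounds do
not meet the known achievable rates. They also improve on the cutset bound by at
most a constant, because compress-and-forward is already that close to it.

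The constant-gap results extend to fading networks if the destination is told all
channel matrices \cite{adt,koe}. When a channel is measured only at the relay,
its description competes with the signal for the link. Schemes that compress both
are studied in \cite{kang}, and in \cite{xu} for relays that ignore the codebook.
The upper bound in \cite{xu} gives the channel to the destination for free. One
might hope that a structured codebook, together with a relay that knows it, avoids
most of this overhead. We know of no earlier converse that excludes this.

In this paper we find the least possible overhead. For fast fading, the resulting
upper bound matches a zero-forcing version of compress-and-forward to within
$O(\ln\ln P)$, for all antenna numbers and every $C_0$
(Theorem~\ref{thm_main}). Here the waste described above is of order $\ln P$, and
it grows quadratically with the number of streams that the relay contributes. We
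also show that the error term has the right order (Proposition~\ref{prop_bes}),
and we obtain partial results for block fading (Theorem~\ref{thm_block}). All of
these are high-SNR statements. We do not determine the exact capacity at finite
SNR, with or without fading.

The converse starts from the bound of \cite{egn}. To evaluate it, we draw several
independent inputs from the posterior given the relay's observation. The
differences of these replicas lie close to the kernel of the relay's channel
matrix, so they reveal part of that matrix, and we compare the amount revealed
with the overhead. Counting pairs in a fiber of a projection goes back to Kaufman
\cite{kaufman}, and it underlies the aligned image sets of Davoodi and Jafar
\cite{dj}. The use of longer tuples, weighted by the volume they span, is
borrowed from the $k$-plane estimates of Drury \cite{drury} and Christ
\cite{christ}.

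Section~\ref{sec_prob} describes the model and Section~\ref{sec_pre} collects the
tools. Section~\ref{sec_main} states the results, and Section~\ref{sec_proof}
contains the remaining proofs.

\section{Problem Formulation}\label{sec_prob}
The source, relay and destination have $M$, $N_r$ and $N_d$ antennas. The fading
is constant over blocks of $T$ channel uses, and \emph{fast fading} means $T=1$.
In each block the source sends $X\in\R^{M\times T}$, and the relay and the
destination observe
\begin{align}
Z=(H,\;HX+\xi),\qquad Y=(G,\;GX+\xi').
\end{align}
Here $H\in\R^{N_r\times M}$ and $G\in\R^{N_d\times M}$. All entries of
$H,G,\xi,\xi'$ are independent $\mathcal N(0,1)$ variables, drawn afresh in each
block.

A code of rate $R$ over $n$ blocks consists of:
\begin{enumerate}
\item $\lceil e^{nTR}\rceil$ equiprobable codewords $X^n$, with
$\E\sum_t\|X_t\|^2\le nTP$ in the Frobenius norm;
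\item a relay message $J=f(Z^n)$ taking at most $\lceil e^{nTC_0}\rceil$ values;
\item a decoder that estimates the codeword index from $(Y^n,J)$.
\end{enumerate}
The function $f$ is arbitrary and may depend on the codebook. The capacity
$C(C_0)$ is the supremum of the rates achievable with vanishing average error
probability. We put
\begin{align}
L:=\tfrac12\ln P,\qquad d(c):=\lim_{P\to\infty}C(cL)/L .
\end{align}
Until the limit is known to exist, upper and lower bounds on $d(c)$ refer to the
upper and lower limits.

Call $(V,X,Y,Z)$ \emph{admissible} if $\E\|X\|^2\le TP$, the law of $(Y,Z)$ given
$X$ is that of the channel, $Y$ is independent of $(V,Z)$ given $X$, and
$I(V;Z|X)<\infty$. The Markov chain $V-Z-X$ is not required. The following bound
is due to El Gamal, Gohari and Nair \cite[Proposition~1]{egn}.

\begin{prop}\label{prop_egn}
For every $R<C(C_0)$ there is an admissible $(V,X,Y,Z)$ with
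\begin{align}
TR&\le I(X;Z)+I(X;Y|V)-I(X;Z|V),\label{e_egn1}\\
TR&\le I(X;Y)+TC_0-I(V;Z|X).\label{e_egn2}
\end{align}
\end{prop}
Since our alphabets are continuous, we give the argument.
\begin{proof}
Take a reliable sequence of codes of rate greater than $R$. By Fano's inequality,
$I(X^n;J,Y^n)\ge nTR+1$ for large $n$. Let $V_t=(J,Z^{t-1},Y_{t+1}^n)$. Since $J$
is a function of $Z^n$, telescoping gives
\begin{align*}
I(X^n;J,Y^n)-I(X^n;Z^n)
&=\sum_t\big[I(X^n;V_t,Y_t)-I(X^n;V_t,Z_t)\big]\\
&\le\sum_t\big[I(X_t;Y_t|V_t)-I(X_t;Z_t|V_t)\big].
\end{align*}
Next, $I(X^n;J,Y^n)\le I(X^n;Y^n)+H(J)-H(J|X^n)$, and
\begin{align*}
H(J|X^n)=I(J;Z^n|X^n)=\sum_tI(J,Z^{t-1},X^n;Z_t|X_t)\ge\sum_tI(V_t;Z_t|X_t).
\end{align*}
The last step uses that $Y^n$ is independent of $Z^n$ given $X^n$. Now let $Q$ be
a uniform time index, and take $V=(V_Q,Q)$ and $(X,Y,Z)=(X_Q,Y_Q,Z_Q)$.
\end{proof}

The term $I(V;Z|X)$ is the overhead. Our task is to bound the advantage
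$I(X;Y|V)-I(X;Z|V)$ in terms of it.

\section{Preliminaries}\label{sec_pre}
\subsection{Notation}
Logarithms are natural, $\ln^+x=\max(\ln x,0)$, and $P\ge16$. Constants in
$O(\cdot)$ may depend on $M,N_r,N_d,T$ and on the parameters $k,p,\epsilon$
below, but never on $P$, on $C_0$ or on the code. We assume $M>N_d$, since
otherwise the direct link alone is within $O(1)$ of the cutset bound. Put
\begin{align}
\Delta:=N_d-N_r,\qquad \bar g:=\min(N_r,\,M-N_d).
\end{align}
We use the standard bounds
\begin{align}
I(X;Z)\le TN_rL+O(1),\quad I(X;Y)\le TN_dL+O(1),\quad
C(C_0)\le(N_d+\bar g)L+O(1).\label{e_std}
\end{align}
We also use the compress-and-forward bound \cite{ce,kim}: if $\hat Z$ is a
discrete function of $Z$ with finite entropy, then
\begin{align}
T\,C(C_0)\ge\min\big\{I(X;Y,\hat Z),\;I(X;Y)+TC_0-H(\hat Z|X)\big\}.\label{e_cf}
\end{align}

A random vector or matrix $A$ is \emph{tame} if $\E\ln(1+\|A\|)=O(1)$. Sums and
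products of tame quantities are tame. So are the inverse and the reciprocal
determinant of a square standard Gaussian matrix. If $A\in\R^l$, $\sigma\ge1$ and
$A/\sigma$ is tame, then comparison with the density proportional to
$(1+\|a\|/\sigma)^{-l-1}$ gives
\begin{align}
h(A)\le l\ln\sigma+O(1),\qquad H(\lfloor A\rfloor)\le l\ln\sigma+O(1),
\label{e_tame}
\end{align}
where rounding is entrywise.

\subsection{A variational inequality}
For probability measures $\nu,\mu$ and a function $F\ge0$, the Donsker--Varadhan
inequality states that
\begin{align}
D(\nu\|\mu)\ge\nu(\ln F)-\ln\mu(F).\label{e_dv}
\end{align}
The next lemma will supply our test functions.

\begin{lem}\label{lem_loc}
Let $W$ be a channel, let $\mu$ be an input law with finite mutual information
$I(\mu,W)$, and put $\imath(x):=D(W_x\|\mu W)$. For every measurable set $E$ of
inputs,
\begin{align}
\ln\int_Ee^{\imath}\,d\mu\le\sup_{\nu:\,\nu(E)=1}I(\nu,W).
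\end{align}
\end{lem}
\begin{proof}
By monotone convergence we may assume that $\imath$ is bounded on $E$ and that
$\mu(E)>0$. For $d\nu\propto1_Ee^{\imath}d\mu$, the left side equals
\[
\nu(\imath)-D(\nu\|\mu)=I(\nu,W)+D(\nu W\|\mu W)-D(\nu\|\mu).
\]
This is at most $I(\nu,W)$ by data processing.
\end{proof}

\subsection{Kakeya maximal inequalities}
This subsection is needed only for block fading. For $f\colon\R^{T+1}\to\R$, let
$f^*_\delta(u)$ be the supremum of the averages of $|f|$ over tubes of length $1$,
radius $\delta$ and direction $u\in S^T$. For $1<p\le T+1$, we say that
$\mathrm K(p)$ \emph{holds} if for all $\epsilon>0$, $\delta\in(0,1)$ and $f$,
\begin{align}
\|f^*_\delta\|_{L^p(S^T)}\le C_\epsilon\,\delta^{1-(T+1)/p-\epsilon}
\|f\|_{L^p(\R^{T+1})}.
\end{align}
The statement $\mathrm K(\frac{T+3}2)$ holds for every $T$, by C\'ordoba
\cite{cordoba} for $T=1$ and Wolff \cite{wolff} for $T\ge2$. The Kakeya maximal
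conjecture is $\mathrm K(T+1)$. For $T=2$ it is proved in the recent preprint
\cite{openai}.

\section{Main Results}\label{sec_main}
Let $\varphi\colon[0,\infty)\to[0,\infty)$ be linear between consecutive
integers, with
\begin{align}
\varphi(m)=m\max(m+\Delta,\,0),\qquad m=0,1,2,\dots
\end{align}
The following lower bound holds for every coherence time.

\begin{lem}\label{lem_ach}
For each integer $0\le m\le\bar g$, the link rate $C_0=(m+\varphi(m)/T)L$ gives
$C(C_0)\ge(N_d+m)L-O(1)$.
\end{lem}
The scheme uses $N_d+m$ transmit antennas. The relay eliminates as many unknowns
as it can. It then forwards $m$ linear equations, together with their
$\varphi(m)$ remaining coefficients.

\subsection{Fast fading}
The main step of the converse is the following inequality.

\begin{lem}\label{lem_key}
Let $T=1$, and let $k\ge1$ be an integer such that $s:=2k-1-\Delta\ge1$. Every
admissible $(V,X,Y,Z)$ satisfies
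\begin{align}
s\big[I(X;Y|V)-I(X;Z|V)\big]\le I(V;Z|X)+k(k-1)L+O(\ln\ln P).
\end{align}
\end{lem}

Together with Proposition~\ref{prop_egn}, it shows that the scheme above is
essentially optimal.

\begin{thm}\label{thm_main}
Let $T=1$. For $c\ge0$, let $\gamma(c)$ be the largest $g\in[0,\bar g]$ such that
$g+\varphi(g)\le c$. Then, uniformly in $c$,
\begin{align}
(N_d+\gamma(c))L-O(1)\;\le\;C(cL)\;\le\;(N_d+\gamma(c))L+O(\ln\ln P).
\label{e_main}
\end{align}
In particular, $d(c)=N_d+\gamma(c)$.
\end{thm}
\begin{proof}
The lower bound follows from Lemma~\ref{lem_ach} by time sharing. If
$\gamma(c)=\bar g$, the upper bound is in \eqref{e_std}. Otherwise
$\gamma(c)\in[m-1,m)$ for an integer $1\le m\le\bar g$, and
$\gamma(c)+\varphi(\gamma(c))=c$. Write a rate $R<C(cL)$ as $(N_d+g)L$. By
Proposition~\ref{prop_egn} and \eqref{e_std},
\begin{align}
I(X;Y|V)-I(X;Z|V)\ge(g+\Delta)L-O(1),\qquad I(V;Z|X)\le(c-g)L+O(1).
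\label{e_two}
\end{align}

Suppose first that $m+\Delta\le0$. Then $\varphi$ vanishes on $[0,m]$, so
$\gamma(c)=c$, and the second inequality in \eqref{e_two} gives $gL\le cL+O(1)$.

Now suppose that $m+\Delta\ge1$. Apply Lemma~\ref{lem_key} with $k=m+\Delta$, so
that $s=2m-1+\Delta$. Since $k(k-1)-s\Delta=m(m-1)$, \eqref{e_two} yields
\begin{align}
g+sg-m(m-1)\le c+O(\ln\ln P)/L .
\end{align}
The left side is an affine function of $g$ with slope at least one. It coincides
with $g+\varphi(g)$ on $[m-1,m]$, so it equals $c$ at $g=\gamma(c)$. Hence
$gL\le\gamma(c)L+O(\ln\ln P)$.
\end{proof}

\begin{rem}
The cutset bound gives $d(c)\le N_d+\min(c,\bar g)$. If $N_r=N_d=N$ and $M\ge2N$,
the true gain $\gamma(c)$ equals $m$ at $c=m+m^2$ for $m\le N$, so it grows only
like $\sqrt c$. The answer to Cover's question, in degrees of freedom, is
$\bar g+\varphi(\bar g)$. In the symmetric case just described this is $N+N^2$,
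whereas the cutset bound suggests $N$.
\end{rem}

The upper bound in \eqref{e_main} cannot be strengthened to $O(1)$.

\begin{prop}\label{prop_bes}
Let $T=1$ and $(M,N_r,N_d)=(2,1,1)$. There is an absolute constant $a>0$ such
that
\begin{align}
C(C_0)\ge L+\min(C_0,\;a\ln\ln P)-O(1).
\end{align}
\end{prop}
For this channel $\gamma(c)=c/2$ when $c\le2$. At $C_0=a\ln\ln P$, the capacity
therefore exceeds $(1+\gamma(C_0/L))L$ by at least $\frac a2\ln\ln P-O(1)$. Thus
a structured codebook does avoid the overhead on the first $\Theta(\ln\ln P)$
nats of the link, and by Theorem~\ref{thm_main} the total gain from such
structure is at most of this order.

\subsection{Block fading}
We now take $(M,N_r,N_d)=(2,1,1)$. With the rows of $X$ denoted by $a$ and $b$, a
receiver sees essentially one point $(\theta,a+\theta b)$ on a line in
$\R^{T+1}$. This is how Kakeya estimates enter.

\begin{lem}\label{lem_kak}
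Let $(M,N_r,N_d)=(2,1,1)$, and suppose that $\mathrm K(p)$ holds in $\R^{T+1}$.
For every $\epsilon>0$, every admissible $(V,X,Y,Z)$ satisfies
\begin{align}
I(X;Y|V)-I(X;Z|V)\le(p-1)I(V;Z|X)+(T+1-p+\epsilon)L+O(1).
\end{align}
\end{lem}

\begin{thm}\label{thm_block}
Let $(M,N_r,N_d)=(2,1,1)$.
\begin{enumerate}
\item For every $T$, we have $d(c)=2$ if and only if $c\ge1+1/T$.
\item If $\mathrm K(T+1)$ holds in $\R^{T+1}$, then
\begin{align}
d(c)=1+\min\Big\{1,\;\frac{T}{T+1}\,c\Big\}.\label{e_block}
\end{align}
In particular, \eqref{e_block} holds for $T=2$ by \cite{openai}.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem_ach} and time sharing achieve the right side of \eqref{e_block},
and $d(c)\le2$ by \eqref{e_std}. For an achievable rate $(1+g)L$,
Proposition~\ref{prop_egn}, \eqref{e_std} and Lemma~\ref{lem_kak} give
\[
Tg\le(p-1)T(c-g)+T+1-p+\epsilon+O(1/L).
\]
Letting $P\to\infty$ and then $\epsilon\to0$, we obtain
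\begin{align}
d(c)\le2-\frac{p-1}{p}\Big(1+\frac1T-c\Big).
\end{align}
Take $p=(T+3)/2$ for the first claim and $p=T+1$ for the second.
\end{proof}

\section{Proofs}\label{sec_proof}
\subsection{Proof of Lemma~\ref{lem_key}}
Put $X_0=X$. Given $(V,Z)$, draw replicas $X_1,\dots,X_s$ from $P_{X|V,Z}$,
independently of one another and of $X_0$. Each $(V,Z,X_j)$ has the law of
$(V,Z,X)$. We bound the total correlation
\begin{align}
\Theta:=\sum_{j=1}^sI(X_0^{j-1};X_j|V)
\end{align}
from above using the relay's channel, and from below using the destination's
channel. All these informations are finite, since
$I(X;Z|V)\le I(X;Z)+I(V;Z|X)<\infty$.

\emph{Step 1: The shape of the replicas.} Order the differences $X_j-X_0$,
$1\le j\le s$, greedily: at each step take a remaining vector that is farthest
from the span of those already taken. Call the result $b_1,\dots,b_s$. Let $r_j$
be the distance from $b_j$ to the span of $b_1,\dots,b_{j-1}$. Let $u_j$ be the
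corresponding Gram--Schmidt unit vector, with $u_j=0$ if $r_j=0$. The greedy rule
ensures that
\begin{align}
r_1\ge\dots\ge r_s,\qquad|\langle b_j,u_i\rangle|\le r_i\quad(i<j).
\label{e_greedy}
\end{align}
Put $\tau_j=\lceil\ln^+r_j\rceil$. Since $\E\|X_j-X_0\|^2\le4P$, Jensen's
inequality gives
\begin{align}
0\le\E\tau_j\le\E\tau_1\le L+O(1).\label{e_tau}
\end{align}
The determinant of $\Id+\sum_jb_jb_j^\T$ is the sum of all principal minors of
the Gram matrix of $b_1,\dots,b_s$. Keeping only the minor of the initial segment
$\{j:r_j\ge1\}$, we get
\begin{align}
\tfrac12\ln\det\Big(\Id+\sum_jb_jb_j^\T\Big)\ge\sum_j(\tau_j-1).\label{e_det}
\end{align}

\emph{Step 2: The upper bound on $\Theta$.} For fixed vectors $b_j$ and a
standard Gaussian $N_r\times M$ matrix $H'$,
\[
\E\exp\Big(-\tfrac12\sum_j\|H'b_j\|^2\Big)
=\det\Big(\Id+\sum_jb_jb_j^\T\Big)^{-N_r/2}.
\]
On the other hand, the relay's received signal minus $HX_j$ is standard Gaussian
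for each $j$, so $\E\|H(X_j-X_0)\|^2\le4N_r$. Apply \eqref{e_dv} to the law of
$H$ given $(V,X_0^s)$, with the marginal law of $H$ as reference. By
\eqref{e_det},
\begin{align}
I(H;V,X_0^s)\ge N_r\sum_j\E\tau_j-O(1).\label{e_low}
\end{align}
Since $H$ is independent of $X_0$ and is a component of $Z$,
\begin{align}
I(H;V,X_0^s)
&\le I(V;Z|X)+\sum_{j=1}^sI(Z;X_j|V,X_0^{j-1})\nonumber\\
&=I(V;Z|X)+sI(X;Z|V)-\Theta .\label{e_up}
\end{align}
The equality uses the chain rule and the conditional independence of the replicas
given $(V,Z)$. Combining \eqref{e_low} and \eqref{e_up},
\begin{align}
\Theta\le I(V;Z|X)+sI(X;Z|V)-N_r\sum_j\E\tau_j+O(1).\label{e_A}
\end{align}

\emph{Step 3: The lower bound on $\Theta$.} Fix $V=v$. Let $\mu=P_{X|V=v}$, let
$W=P_{Y|X}$, and define $\imath$ as in Lemma~\ref{lem_loc}. The quantity $\Theta$
is the average over $v$ of $D(P_{X_0^s|V=v}\|\mu^{\otimes(s+1)})$. We construct a
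test function for \eqref{e_dv}.

Let $t_1\ge\dots\ge t_s\ge0$ be integers. Given points $x_0,\dots,x_{j-1}$, let
$u_1,\dots,u_{j-1}$ be the Gram--Schmidt vectors of
$x_1-x_0,\dots,x_{j-1}-x_0$, in this order. Let $E_j(t)$ be the set of $x$ such
that
\[
|\langle x-x_0,u_i\rangle|\le e^{t_i}\quad(i<j),\qquad
\operatorname{dist}\big(x-x_0,\operatorname{span}(u_1,\dots,u_{j-1})\big)\le e^{t_j}.
\]
Put
\[
\Sigma=\Id+\sum_{i<j}\big(e^{2(t_i-t_j)}-1\big)u_iu_i^\T\succeq\Id .
\]
Every $x\in E_j(t)$ satisfies $(x-x_0)^\T\Sigma^{-1}(x-x_0)\le se^{2t_j}$. Hence
any input law $\nu$ on $E_j(t)$ has covariance at most $se^{2t_j}\Sigma$, and
\begin{align}
I(\nu,W)&\le\tfrac12\E\ln\det(\Id+se^{2t_j}G\Sigma G^\T)\nonumber\\
&\le N_dt_j+\tfrac12\ln\det\Sigma+\tfrac12\E\ln\det(\Sigma^{-1}+sG^\T G)
\label{e_syl}\\
&\le N_dt_j+\sum_{i<j}(t_i-t_j)+A=:\kappa_j(t).\nonumber
\end{align}
Here $A=\frac12\E\ln\det(\Id+sG^\T G)$. In \eqref{e_syl} we used $t_j\ge0$ and
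$\det(\Id+sG\Sigma G^\T)=\det(\Id+s\Sigma G^\T G)$. Now define
\begin{align}
F(x_0^s)=\sum_t\prod_{j=1}^s
\frac{e^{\imath(x_j)-\kappa_j(t)}\,1\{x_j\in E_j(t)\}}{(t_j+1)(t_j+2)},
\end{align}
where the sum is over all $t$ as above. Integrate over $x_s,x_{s-1},\dots,x_1$ in
turn, using Lemma~\ref{lem_loc} each time. Since
$\sum_{l\ge0}\frac1{(l+1)(l+2)}=1$, this gives $\mu^{\otimes(s+1)}(F)\le1$. The
same bound holds for the average $\bar F$ of $F$ over the $s!$ orderings of
$x_1,\dots,x_s$.

Evaluate $\bar F$ at the replicas, keeping only the greedy ordering and the term
$t=\tau$. By \eqref{e_greedy}, all indicators in this term equal one, so
\[
\ln\bar F(X_0^s)\ge\sum_j\imath(X_j)-\sum_j\kappa_j(\tau)-2s\ln(\tau_1+2)-\ln s!\,.
\]
After averaging over $V$ as well, we have $\E\,\imath(X_j)=I(X;Y|V)$. Thus
\eqref{e_dv} and \eqref{e_tau} give
\begin{align}
\Theta\ge sI(X;Y|V)-\sum_j\E\kappa_j(\tau)-O(\ln\ln P).\label{e_B}
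\end{align}

\emph{Step 4: Comparison.} In $\sum_j(\kappa_j(\tau)-N_r\tau_j)$, the coefficient
of $\tau_i$ is
\[
\Delta+(s-i)-(i-1)=2(k-i).
\]
Therefore \eqref{e_A} and \eqref{e_B} imply
\[
s\big[I(X;Y|V)-I(X;Z|V)\big]\le I(V;Z|X)+\sum_{i=1}^s2(k-i)\E\tau_i+O(\ln\ln P).
\]
The terms with $i\ge k$ are nonpositive. By \eqref{e_tau}, the others sum to at
most $k(k-1)L+O(1)$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem_ach}}
Use $M'=N_d+m$ antennas with i.i.d.\ $\mathcal N(0,P/M')$ inputs, and delete the
unused columns of $H$ and $G$. Then $I(X;Y)\ge TN_dL-O(1)$. If $m=0$, direct
transmission suffices. If $M'\le N_r$, then $I(X;Z)\ge TM'L-O(1)$, and
decode-and-forward \cite{ce} achieves $M'L-O(1)$ with $C_0=mL$.

Assume now that $m\ge1$ and $M'>N_r$. Let $H_1$ consist of the first $N_r$
columns of $H$. The first $m$ rows of $H_1^{-1}H$ have the form
$B=[\,\Id_m\;\;0\;\;B'\,]$, where $B'$ is tame and has $m(M'-N_r)=\varphi(m)$
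entries. Let $\hat B$ be $B$ with $B'$ rounded down to the grid
$P^{-1/2}\mathbb Z$. Let $\zeta$ be the first $m$ rows of $H_1^{-1}(HX+\xi)$,
rounded down to integers. The relay forms $\hat Z=(\hat B,\zeta)$.

Both $H_1^{-1}\xi$ and $(B-\hat B)X$ are tame, so $\zeta-\hat BX$ is tame. By
\eqref{e_tame},
\begin{align}
H(\hat Z|X)\le H(\hat B)+H(\zeta-\lfloor\hat BX\rfloor)\le\varphi(m)L+O(1).
\end{align}

Stack $G$ and $\hat B$ into a square matrix $\Gamma$. If the columns of $O$ are an
orthonormal basis of $\ker\hat B$, then
\[
|\det\Gamma|=\det(\hat B\hat B^\T)^{1/2}\,|\det GO|\ge|\det GO|.
\]
The matrix $GO$ is square and standard Gaussian. Thus $1/\det\Gamma$ is tame, and
by Cramer's rule so is $\Gamma^{-1}$. From $(Y,\hat Z)$ one knows $\Gamma$, and
knows $\Gamma X$ up to a tame error. Hence one knows $X$ up to a tame error, and
\eqref{e_tame} gives
\[
I(X;Y,\hat Z)\ge h(X)-O(1)=TM'L-O(1).
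\]
The lemma follows from \eqref{e_cf}. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop_bes}}
We may assume that $P$ is large. Let $q$ be the largest integer with
$4^q\le P/8$, and let $\beta_1,\dots,\beta_q$ be independent uniform bits. Let
$U$ be independent of them and uniform on a set of $K=\lfloor\sqrt q\rfloor$
points of $[0,2^q]$, to be chosen below. Put
\[
X'=\Big(U-\sum_j\frac jq\,\beta_j2^{q-j},\;\;\sum_j\beta_j2^{q-j}\Big)^\T,\qquad
S(\theta)=\sum_j\Big(\theta-\frac jq\Big)\beta_j2^{q-j}.
\]
Then $X'$ determines $U$, and $(1,\theta)X'=U+S(\theta)$. The graphs of $S$ form
the Besicovitch construction in the form used by Keich \cite{keich}.

The source sends $X''+X'$, where $X''\sim\mathcal N(0,\frac P4\Id)$ is
independent of $X'$. The two receivers have the same channel law, so both can
decode and subtract a layer $X''$ of rate $I(X'';Y)$. Let $Y'$ and $Z'$ be what
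remains. Applying \eqref{e_cf} to the layer $X'$, with $\hat Z$ a function of
$Z'$, we get
\begin{align}
C(C_0)\ge I(X'',X';Y)+\min\big\{I(X';\hat Z|Y'),\;C_0-H(\hat Z|X')\big\}.
\label{e_layer}
\end{align}
The first term is at least $I(X'';Y|X')\ge L-O(1)$.

\emph{Slopes for which $U$ can be decoded.} Let $\theta\in[0,\frac12]$ and
$j_0=\lceil\theta q\rceil$. The digits with $j>j_0$ change $S(\theta)$ by at most
\[
\sum_{i\ge1}\frac{i+1}q\,2^{q-j_0-i}=\frac{3\cdot2^{q-j_0}}q .
\]
Let $\Omega_\theta$ be the set of points within distance $\ln q$ of a possible
value of $S(\theta)$. Its length is at most
$2^{j_0}(6\cdot2^{q-j_0}/q+2\ln q)=O(2^q/q)$.

Write $H=(H_1,H_2)$ and $\theta=H_2/H_1$, and let
$\Lambda=\{|H_1|\ge1,\ \theta\in[0,\frac12]\}$. Off $\Lambda$, the relay sets
$\hat Z=*$. On $\Lambda$, it computes $y=U+S(\theta)+\xi/H_1$. It sets $\hat Z=u$
if $u$ is the only one of the $K$ points with $y-u\in\Omega_\theta$, and declares
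a failure otherwise. If the $K$ points are drawn independently and uniformly from
$[0,2^q]$, then
\[
\mathbb P[\hat Z\ne U\,|\,\Lambda]\le\mathbb P[|\xi|>\ln q]+O(K/q)=O(q^{-1/2}).
\]
Fix distinct points for which this bound holds. The event $\Lambda$ is determined
by $\hat Z$ and is independent of $(U,Y')$. Fano's inequality therefore gives
\begin{align}
H(\hat Z|X')=O(1),\qquad
I(X';\hat Z|Y')\ge\mathbb P[\Lambda]\,H(U|Y')-O(1).\label{e_fano}
\end{align}

\emph{Slopes for which $U$ is hidden.} For $\theta\in[2,3]$, each weight
$(\theta-j/q)2^{q-j}$ is at least twice the next, and the last is at least one.
The $2^q$ values of $S(\theta)$ are therefore $1$-separated. Let
$\Lambda'=\{|G_1|\in[1,2],\ G_2/G_1\in[2,3]\}$. For each fixed $G$ in $\Lambda'$,
the received signal in $Y'$ has variance $O(4^q)$, while its density given $U$ is
$O(2^{-q})$. Its mutual information with $U$ is thus $O(1)$. It follows that
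\[
H(U|Y')\ge\mathbb P[\Lambda']\ln K-O(1).
\]
Since $\ln K=\frac12\ln\ln P-O(1)$, \eqref{e_layer} and \eqref{e_fano} prove the
claim with $a=\frac12\mathbb P[\Lambda]\mathbb P[\Lambda']$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem_kak}}
We pass from a norm inequality to an entropy inequality by the usual duality
\cite{cc}. Let $\omega$ be the standard Cauchy law, and let $w$ be uniform on the
unit ball of $\R^T$ and independent of everything else. For $F\ge0$ on
$\R\times\R^T$, put
\[
\mathcal MF(b)=\sup_{a\in\R^T}\int\E F(\theta,a+\theta b+w)\,\omega(d\theta).
\]
With $\sigma=T+1-p+\epsilon$, we claim that
\begin{align}
\int_{\R^T}(\mathcal MF(b))^p(1+\|b\|)^{-\sigma}\,db
\le O(1)\iint F(\theta,z)^p\,\omega(d\theta)\,dz.\label{e_max}
\end{align}

To see this, let $\mathcal M_l$ be the same operator with $\omega$ replaced by
Lebesgue measure on $[l,l+1]$, $l\in\mathbb Z$. Suppose that
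$\|b\|\le\lambda$, where $\lambda\ge2$, and shrink the $z$ variable by the factor
$\lambda$. The region of integration is then covered by $O(1)$ tubes of radius
$1/\lambda$ parallel to $(1,b/\lambda)$, and has comparable volume. The map from
$b/\lambda$ to this direction has Jacobian bounded above and below. Hence
$\mathrm K(p)$ gives
\[
\int_{\|b\|\le\lambda}(\mathcal M_lF)^p\,db
\le O(\lambda^{\sigma-\epsilon/2})\int_l^{l+1}\!\!\int F^p\,dz\,d\theta .
\]
Sum over dyadic $\lambda$ with weights $\lambda^{-\sigma}$. Then average over $l$
with weights $\omega([l,l+1])$, using Jensen's inequality and the fact that the
density of $\omega$ varies by a bounded factor on each unit interval. This proves
\eqref{e_max}.

Now let $G^\perp=(-G_2,G_1)$, and write $H=\alpha(G^\perp+\theta G)$. The variable
$\theta$ has law $\omega$ and is independent of $G$, and both $\theta$ and
$1/\alpha$ are tame. Put
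\[
a=G^\perp X,\qquad b=GX+\xi',\qquad z=a+\theta b+w,\qquad V'=(V,G).
\]
Given $V'$, let $\rho$ be the density of $(\theta,z)$ with respect to
$\omega(d\theta)\,dz$, and take $F=\rho^{1/p}$. The right side of \eqref{e_max}
is then $O(1)$. Jensen's inequality, applied with the conditional density of $b$,
gives
\begin{align}
h(b|V')\le-p\,\E\ln\mathcal MF(b)+\sigma L+O(1).\label{e_k1}
\end{align}
Next apply \eqref{e_dv} to the law of $(\theta,w)$ given $(V',a,b)$:
\begin{align}
p\,\E\ln\mathcal MF(b)&\ge\E\ln\rho(\theta,z)-p\,I(\theta;V',a,b)\nonumber\\
&\ge I(\theta;V')-h(z|\theta,V')-p\,I(\theta;V',X).\label{e_k2}
\end{align}
We have $I(X;Y|V)=h(b|V')-h(\xi')$ and
$I(\theta;V',X)\le I(H;V,X)\le I(V;Z|X)$. So \eqref{e_k1} and \eqref{e_k2} yield
\begin{align}
I(X;Y|V)\le h(z|\theta,V')+I(\theta;X|V')+(p-1)I(V;Z|X)+\sigma L+O(1).
\end{align}

It remains to bound the first two terms. Since $\theta\xi'+w$ is tame, we have
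$h(z|\theta,V',X)\le O(1)$. Their sum is therefore at most
\[
I(X;\theta,z|V')+O(1)\le I(X;Z|V)+I(X;z|Z,V')+O(1).
\]
Finally, $z-(HX+\xi)/\alpha=\theta\xi'+w-\xi/\alpha$ is tame, while
$h(z|X,Z,V')\ge h(w)$. Hence $I(X;z|Z,V')=O(1)$, which completes the proof.
\hfill$\square$

\section{Discussion}
Under fast fading, no choice of codebook or relay function saves more than
$O(\ln\ln P)$ nats over forwarding linear equations with their coefficients. By
Proposition~\ref{prop_bes}, a saving of that order is possible. We have not found
the best constant in front of $\ln\ln P$, and our bounds say little at moderate
SNR.

For block fading, the natural conjecture is that Lemma~\ref{lem_ach} is always
tight in degrees of freedom, so that a gain $g$ costs $g+\varphi(g)/T$. Beyond
$T=1$ we have established this only for $(M,N_r,N_d)=(2,1,1)$: at the endpoint
$g=1$ for every $T$, and in full for $T=2$. For $T\ge3$, the full statement
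\eqref{e_block} is conditional on the Kakeya maximal conjecture in $\R^{T+1}$.
With more antennas one would need an inequality that combines the replica count
of Lemma~\ref{lem_key} with the geometry of lines in Lemma~\ref{lem_kak}. We leave
this open.

\end{document}
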